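\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\dperf}[1]{\D^{\mathrm{perf}}(#1)}
\newcommand{\dperfs}[2]{\D^{\mathrm{perf}}_{#1}(#2)}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\T}{\Sigma}
\newcommand{\la}{\longrightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of Neeman's theorem]{A short proof of Neeman's theorem on bounded $t$--structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

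\begin{abstract}
Let $Z$ be a closed subset of a finite-dimensional noetherian scheme $X$. Neeman proved that the perfect complexes supported on $Z$ carry a bounded $t$--structure exactly when $X$ is regular along $Z$.

We give an elementary proof, by truncating one explicit complex supported at a closed point. The hypothesis on the dimension turns out to be unnecessary.
\end{abstract}

\subjclass[2020]{Primary 14F08, secondary 18G80, 13D09}
\keywords{Perfect complexes, bounded $t$--structures, Koszul complexes}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A $t$--structure $(\cs^{\leq0},\cs^{\geq0})$ on a triangulated category $\cs$, in the sense of Be{\u\i}linson, Bernstein and Deligne~\cite{BBD}, is a way of truncating the objects of $\cs$. It is \emph{bounded} when each object lies in $\cs^{\geq a}\cap\cs^{\leq b}$ for some integers $a\leq b$.

Antieau, Gepner and Heller found that negative $K$--theory can prevent a bounded $t$--structure from existing. This led them to predict, in \cite[Conjecture~1.5]{AGH}, that the perfect complexes on a singular, finite-dimensional noetherian scheme never have one. Neeman~\cite[Theorem~0.1]{Neeman} proved the conjecture in a stronger form, with supports. His theorem is the finite-dimensional case of the following statement, of which we give a short proof.

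\begin{theorem}\label{main}
Suppose $Z$ is a closed subset of a noetherian scheme $X$, and write $\dperfs ZX$ for the category of perfect complexes on $X$ that are acyclic outside $Z$. There is a bounded $t$--structure on $\dperfs ZX$ if and only if the local ring $\co_{X,x}$ is regular for every $x\in Z$.
\end{theorem}

The ``if'' direction is classical. Assume $X$ is regular along $Z$, let $M$ be a coherent sheaf supported on $Z$, and let $x\in X$. The stalk $M_x$ either vanishes or is a finite module over a regular local ring, so it has finite projective dimension. If we resolve $M$ by finite free modules on an affine neighborhood of $x$, some syzygy is therefore free at $x$, and hence near $x$. Thus $M$ is perfect. It follows that $\dperfs ZX$ consists of all complexes with bounded coherent cohomology supported on $Z$, and the usual truncations give it a bounded $t$--structure.

For the converse we work at one closed point $x\in Z$. Let $k$ be its residue field and $K$ the Koszul complex of its maximal ideal. There are two steps.
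\begin{enumerate}[\upshape(i)]
\item Because $K$ is bounded for the given $t$--structure on $\cs=\dperfs ZX$, the functor $\Hom(-,k)$ vanishes on both $\cs^{\leq-m}$ and $\cs^{\geq m}$ for large $m$. This comes from Lemma~\ref{vanish}.
\item For each $n$ there is an explicit $P\in\cs$, with a map $P\la k$ that detects every nonzero element of $\Ext^n(k,k)$. This is Lemma~\ref{detect}.
\end{enumerate}
Truncating $P$ then shows that $\Ext^n(k,k)=0$ for large $n$, which means that $x$ is a regular point. Apart from the formalism of derived categories, we use only the basic properties of Koszul complexes and the homological characterization of regular local rings.

Let us compare this with earlier work. Neeman extends the given $t$--structure to the unbounded category $\D_{\mathbf{qc},Z}(X)$, and shows that the extension is within finite distance of the standard $t$--structure. For this he needs a single compact generator, a comparison of the $t$--structure it generates with the standard one \cite[Theorem~3.2]{Neeman}, and the Auslander--Buchsbaum formula together with the finiteness of $\dim X$. He finishes with the theorem that coherent complexes on $X$ can be approximated by perfect ones \cite[Theorem~3.3]{Neeman}. A second proof is due to Biswas, Chen, Manali Rahul, Parker and Zheng~\cite{BCMPZ}. They deduce the result from a general theorem on triangulated categories, by lifting $t$--structures to metric completions, under a finiteness assumption on a categorical finitistic dimension. De Deyn, Lank, Manali Rahul and Peng~\cite{DLMP} adapt Neeman's proof to a class of finite-dimensional stacks.

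The affine case of the conjecture had been settled earlier by Smith~\cite{Smith}, using the classification of compactly generated $t$--structures by filtrations of the spectrum. Clark, Lank, Manali Rahul and Parker~\cite[Theorem~1.3]{CLMP} extend that method to noetherian schemes of any dimension, but only for the $t$--structures that arise from such filtrations. This covers Theorem~\ref{main} when $X$ is affine. For arbitrary bounded $t$--structures on non-affine schemes of infinite dimension, Theorem~\ref{main} appears to be new.

The proof below does not extend, complete or classify any $t$--structure. It needs no generator, no approximation theorem and no induction on an affine cover. It does borrow several ideas. Truncating a perfect approximation of a coherent complex, and using duality to exchange the two halves of a $t$--structure, both come from \cite[Section~3]{Neeman}. The Koszul complex and residue field of a singular point are the test objects in \cite{Smith}. Factoring maps through Koszul complexes, to gain control of supports, is a device found in Lipman and Neeman~\cite[Section~5]{LN}. And Lemma~\ref{vanish} is an elementary relative of the familiar depth sensitivity of Koszul complexes; compare Foxby and Iyengar~\cite{FI}. What we add is the observation that estimates at a single point are enough, and that the boundedness of $K$ alone supplies them.

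\section{Notation and conventions}

Complexes are graded cohomologically and $\T$ is the suspension. Given a $t$--structure on $\cs$, put $\cs^{\leq a}=\T^{-a}\cs^{\leq0}$ and $\cs^{\geq a}=\T^{-a}\cs^{\geq0}$. Each pair $(\cs^{\leq a},\cs^{\geq a})$ is again a $t$--structure, called a \emph{shift} of the given one. From the axioms we use two things: $\Hom(\cs^{\leq a},\cs^{\geq b})=0$ whenever $a<b$, and every $P\in\cs$ sits in a triangle $A\la P\la B\la\T A$ with $A\in\cs^{\leq-1}$ and $B\in\cs^{\geq0}$.

For a scheme $X$, we write $\Hom_X$ for morphisms in the derived category of all $\co_X$--modules. For a commutative ring $R$, we write $\Hom_R$ for morphisms in $\D(R)$. The perfect complexes on $\Spec R$ are identified with the full subcategory $\dperf R\subset\D(R)$ of bounded complexes of finitely generated projective modules. The termwise dual $E\mapsto E^\vee$ is a contravariant self-equivalence of $\dperf R$, with $E^{\vee\vee}\cong E$. The symbol $\otimes$ means the ordinary tensor product of complexes over $R$.

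\section{A reminder of three classical facts}

\begin{reminder}\label{regular}
Let $R$ be a noetherian local ring with residue field $k$. By the theorem of Auslander, Buchsbaum and Serre, $R$ is regular if and only if $k$ has finite projective dimension. In that case every finite $R$--module has finite projective dimension, and the localizations of $R$ at its primes are regular. See \cite[Theorem~2.2.7 and Corollary~2.2.9]{BH}.

The $n$th term of the minimal free resolution of $k$ has rank $\dim_k\Ext^n_R(k,k)$. Hence $R$ is regular as soon as $\Ext_R^n(k,k)=0$ for one integer $n>0$.
\end{reminder}

\begin{reminder}\label{koszul}
Let $R$ be a noetherian ring, $\fm=(f_1,\ldots,f_r)$ a maximal ideal, and $k=R/\fm$. The Koszul complex
\[
K=\bigotimes_{i=1}^r\Big(R\stackrel{f_i}\la R\Big)
\]
is a complex of finite free modules in degrees $-r,\ldots,0$. It has the following properties; for the last two see \cite[Propositions~1.6.5 and 1.6.10]{BH}.
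\begin{enumerate}[\upshape(i)]
\item $K^0=R$ and $H^0(K)=k$. Thus the quotient map $R\la k$ is a composite of cochain maps $R\stackrel\iota\la K\stackrel\pi\la k$.
\item The ideal $\fm$ annihilates every $H^i(K)$. In particular $K$ is supported at $\fm$.
\item $K^\vee\cong\T^{-r}K$.
\end{enumerate}
\end{reminder}

\begin{reminder}\label{zero}
Let $x$ be a closed point of a scheme $X$, and let $j:U=\Spec R\la X$ be an affine open neighborhood. The restriction functor $j^*$ has extension by zero $j_!$ as a left adjoint, and $\mathbf Rj_*$ as a right adjoint.

Suppose $M\in\dperf R$ is supported at $x$. The canonical map $j_!M\la\mathbf Rj_*M$ restricts on $U$ to the identity of $M$, and on $X-\{x\}$ to a map between acyclic complexes. These two open sets cover $X$. So the map is an isomorphism, and $\ov M=j_!M$ is a perfect complex on $X$, supported at $x$, with $j^*\ov M=M$. For every perfect complex $E$ on $X$, the two adjunctions give
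\[
\Hom_X(\ov M,E)\cong\Hom_R(M,j^*E),\qquad
\Hom_X(E,\ov M)\cong\Hom_R(j^*E,M).
\]
\end{reminder}

\section{The proof of Theorem~\ref{main}}

We need two lemmas of commutative algebra. In both, $R$, $\fm$, $k$, $r$ and $K$ are as in Reminder~\ref{koszul}.

\begin{lemma}\label{vanish}
Let $E\in\dperf R$. Each of the following conditions implies that $\Hom_R(E,k)=0$.
\begin{enumerate}[\upshape(i)]
\item $\Hom_R(E,\T^iK)=0$ for all $i\leq0$.
\item $\Hom_R(\T^iK,E)=0$ for all $i\geq-r$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{detect}
For every $n>0$ there are an object $P\in\dperf R$ supported at $\fm$ and a morphism $p:P\la k$, such that $\xi\circ p\neq0$ for every nonzero $\xi:k\la\T^nk$.
\end{lemma}

We deduce the theorem first, and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{main}, granting the lemmas]
The ``if'' direction was proved in the Introduction. Assume that $\cs=\dperfs ZX$ has a bounded $t$--structure. Every point of $Z$ specializes to a closed point of $X$, which again lies in $Z$. Since regularity passes to localizations, it suffices to prove that $\co_{X,x}$ is regular when $x\in Z$ is closed.

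Choose an affine open neighborhood $j:\Spec R\la X$ of $x$. Let $\fm\subset R$ be the maximal ideal of $x$, and let $k$, $r$ and $K$ be as in Reminder~\ref{koszul}. By Reminder~\ref{zero} we have $\ov K\in\cs$. The $t$--structure is bounded, so after replacing it by a shift we may assume that $\ov K\in\cs^{\geq0}\cap\cs^{\leq N}$ for some $N\geq0$. Then
\begin{equation}\label{bounds}
\T^i\ov K\in\cs^{\geq-i}\cap\cs^{\leq N-i}\qquad\text{for all }i.
\end{equation}

Put $n=N+r+1$, and take $p:P\la k$ from Lemma~\ref{detect}. The object $\ov P$ belongs to $\cs$, so there is a triangle $A\la\ov P\la B\la\T A$ with $A\in\cs^{\leq-1}$ and $B\in\cs^{\geq0}$. It restricts to a triangle
\begin{equation}\label{triangle}
j^*A\la P\la j^*B\la\T j^*A
\end{equation}
in $\dperf R$. As $A\in\cs^{\leq-1}$ and $\T^{-n}B\in\cs^{\geq N+r+1}$, Reminder~\ref{zero} and \eqref{bounds} give
\begin{align*}
\Hom_R(j^*A,\T^iK)&\cong\Hom_X(A,\T^i\ov K)=0&&\text{for }i\leq0,\\
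\Hom_R(\T^iK,\T^{-n}j^*B)&\cong\Hom_X(\T^i\ov K,\T^{-n}B)=0&&\text{for }i\geq-r.
\end{align*}
Apply Lemma~\ref{vanish}(i) to $j^*A$ and Lemma~\ref{vanish}(ii) to $\T^{-n}j^*B$. The result is
\[
\Hom_R(j^*A,k)=0\qquad\text{and}\qquad\Hom_R(j^*B,\T^nk)=0.
\]

By the first equality and the triangle \eqref{triangle}, the map $p$ factors through $j^*B$. By the second, it follows that $\xi\circ p=0$ for every $\xi:k\la\T^nk$. Our choice of $p$ now forces $\Ext^n_R(k,k)=0$. Localizing at $\fm$ gives $\Ext^n_{R_\fm}(k,k)=0$, so $\co_{X,x}=R_\fm$ is regular by Reminder~\ref{regular}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{vanish}]
Assume (i). Since $E$ is perfect, $\Hom_R(E,-)$ commutes with localization at $\fm$, and this localization leaves the $k$--vector space $\Hom_R(E,k)$ unchanged. So we may suppose that $R$ is local, and also that $E\neq0$.

Let $s$ be the largest integer with $H^s(E)\neq0$, and let $t\leq0$ be the smallest integer with $H^t(K)\neq0$. The cohomology of $E$ lies in degrees $\leq s$ and that of $\T^{t-s}K$ in degrees $\geq s$. Therefore
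\[
\Hom_R(E,\T^{t-s}K)\cong\Hom_R\big(H^s(E),H^t(K)\big).
\]
The right side is nonzero, because $H^s(E)$ surjects onto $k$ by Nakayama's lemma, while $H^t(K)$ is a nonzero $k$--vector space. Hence (i) forces $t-s>0$, and so $s<0$. Thus $E$ has cohomology only in negative degrees, and $\Hom_R(E,k)=0$.

Now assume (ii). For $i\leq0$, duality and Reminder~\ref{koszul}(iii) give
\[
\Hom_R(E^\vee,\T^iK)\cong\Hom_R(\T^{-i}K^\vee,E)\cong\Hom_R(\T^{-i-r}K,E)=0.
\]
So $E^\vee$ satisfies (i), and therefore $H^0(E\otimes k)\cong\Hom_R(E^\vee,k)$ vanishes. But $\Hom_R(E,k)\cong\Hom_k(E\otimes k,k)$ is the $k$--linear dual of $H^0(E\otimes k)$, and hence vanishes too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{detect}]
Resolve $k$ by finite free $R$--modules. Let $F$ be the part of the resolution in degrees $-n,\ldots,0$, with augmentation $\varepsilon:F\la k$. The cone of $\varepsilon$ has cohomology only in degree $-n-1$, so it admits no nonzero map to $\T^nk$. Hence $\xi\circ\varepsilon\neq0$ for every nonzero $\xi:k\la\T^nk$.

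Put $P=F\otimes K$. This complex is perfect, and it is supported at $\fm$ because $K$ is. By Reminder~\ref{koszul}(i), the map $\varepsilon$ is the composite
\[
F=F\otimes R\xrightarrow{\ 1\otimes\iota\ }F\otimes K\xrightarrow{\ \varepsilon\otimes\pi\ }k\otimes k=k.
\]
Take $p=\varepsilon\otimes\pi$. Then $\xi\circ\varepsilon\neq0$ implies $\xi\circ p\neq0$.
\end{proof}

\section{More about the scope of the argument}

\begin{remark}
Neeman~\cite[Remark~0.2]{Neeman} asks what, besides negative $K$--theory, can obstruct bounded $t$--structures. For perfect complexes the proof above exhibits an obstruction at each singular closed point $x$, namely the nonzero classes of arbitrarily high degree in $\Ext^*(k,k)$.

Indeed, boundedness was applied only to $\ov K$. And all we needed of $\cs$ is that it is a full triangulated subcategory of $\dperf X$ containing $\dperfs{\{x\}}X$. Thus if $x$ is singular, then for every such $\cs$ and every $t$--structure on it, the object $\ov K$ lies in none of the subcategories $\cs^{\geq a}\cap\cs^{\leq b}$.
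\end{remark}

\begin{remark}
The integers $N$ and $r$ are allowed to depend on $x$, which is why the dimension of $X$ never enters. The uniform estimates of \cite{Neeman,BCMPZ} also yield results other than Theorem~\ref{main}, notably that any two bounded $t$--structures are within finite distance of each other under suitable hypotheses. We do not reprove those results here.
\end{remark}

\end{document}
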